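\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thm:main}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{set}{Setup}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\coker}{coker}
\newcommand{\dlim}{\varinjlim}
\newcommand{\C}{\mathscr C}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Semi-flat objects as direct limits: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of Bak's theorem, which identifies the semi-flat objects of an abstract module category with the direct limits of a given class of finitely presented objects. The original proof relies on the structure theory of cotorsion pairs generated by a set and on the generalized Hill Lemma. Ours uses one countable chain of extensions and a descent on the index in that chain. No transfinite construction occurs, and no hypothesis is added.
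\end{abstract}

\maketitle

\section{Introduction}

Flatness has been characterized in terms of direct limits in a succession of settings:
\begin{enumerate}
\item In the 1960s Govorov \cite{Gov} and Lazard \cite{Laz} showed that the flat modules are the direct limits of free modules of finite rank.
\item In 1970 Oberst and R\"ohrl \cite{OR} obtained the analogue for additive functors.
\item In 2015 Christensen and Holm \cite{CH} published the analogue for complexes, where semi-flat and perfect complexes take over the two roles.
\item In 2016 Bak \cite{Bak} found a common generalization of (1)--(3), which also applies to DG-modules and to quasi-coherent sheaves on suitable schemes.
\end{enumerate}

Our subject is the main result of (4), namely \cite[Thm.~1]{Bak}. It concerns a category $\C$ with an abstract tensor product and a generating set $\cS$ of objects that have duals; the axioms are recalled in Section~\ref{sec:abstract}.

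\begin{thm:main}
Under Setup~\ref{setup1}, every semi-flat object of $\C$ lies in $\dlim\cS$. If Setup~\ref{setup2} holds too, then every object of $\dlim\cS$ is semi-flat.
\end{thm:main}

The substance is in the first assertion. Its proof in \cite{Bak} rests on two general theorems about transfinite filtrations. One says that the cotorsion pair generated by $\cS$ is complete and that its left class consists of the summands of $\cS$-filtered objects; see Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite{SS}. The other is \v{S}\v{t}ov\'i\v{c}ek's generalized Hill Lemma \cite[Thm.~2.1]{Sto}. The proof also draws on Breitsprecher's description of finitely presented objects \cite{Bre} and on the factorization criterion for $\dlim\cS$ in Crawley-Boevey \cite{CB}.

We need none of these four results. The key observation is that an extension of an object of $\cS$ by a coproduct of objects of $\cS$ is again such a coproduct (Lemma~\ref{finite}). We resolve a given object by the union of a countable chain whose layers are such coproducts (Lemma~\ref{chain}). The observation then lets us cut the layers down to finite size, one at a time and starting from the top (Lemma~\ref{descent}). Apart from basic homological algebra, the only fact we quote is that filtered colimits can be rewritten as direct limits.

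One way around the Hill Lemma is already available when the objects of $\cS$ are $\FP_2$. In that case $\dlim\cS$ is closed under extensions, and hence under filtrations; see Angeleri H\"ugel and Trlifaj \cite{AT} for modules, and \cite[Prop.~1.1]{Bak2} (with a proof credited to \v{S}\v{t}ov\'i\v{c}ek) and Positselski \cite[Prop.~3.3]{Pos} for categories. This route still needs the transfinite approximation theorem and the factorization criterion, and the $\FP_2$ condition is not part of Setup~\ref{setup1}. Bazzoni, Hrbek, and Positselski \cite[Sec.~3]{BHP} treat filtrations by arbitrary finitely presented objects with the Hill Lemma, and they remark that some of their conclusions can be reached without it.

Several of our ingredients are borrowed. Dualizing a relation and lifting along a resolution of the resulting kernel is the strategy of \cite{Laz,CH,Bak}, and the easy converse is proved as in \cite{Bak}. Lemma~\ref{finite}(1) is a known property of finitely presented objects; cf.\ Breaz and \v{Z}emli\v{c}ka \cite{BZ}. Lemma~\ref{chain} is a countable case of the construction of Eklof and Trlifaj \cite{ET}, carried out with universal extensions as in Bongartz \cite{Bon} and followed by the pushout of Salce \cite{Sal}. Short filtrations with coproducts as layers were studied by Enochs \cite{Eno} and in \cite{Sto}. What we contribute is the descent in Lemma~\ref{descent}, and with it the fact that these few elementary steps suffice for the whole theorem.

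\section{Preliminaries}

In this section $\C$ is any Grothendieck category. Throughout, functors are additive and $\Ext$ means $\Ext^1$. A class closed under extensions is understood to contain $0$ and to be closed under isomorphisms; in particular, it is closed under finite direct sums. A class with only a set of isomorphism types is treated as a set.

\subsection{Finitely presented objects}

An object $S$ is \emph{finitely presented} if $\C(S,-)$ preserves direct limits. Every small filtered category receives a cofinal functor from a directed set \cite[Thm.~1.5]{AR}, so we need not distinguish filtered colimits from direct limits.

For a class $\cS$ of objects, $\dlim\cS$ denotes the class of direct limits of objects of $\cS$, and $\Sum\cS$ denotes the class of coproducts of objects of $\cS$. We say that $\cS$ \emph{generates} $\C$ if every non-zero morphism $X\to Y$ has a non-zero composite with some $S\to X$, where $S\in\cS$.

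\begin{lemma}\label{finite}
Let $\cS$ be a class of finitely presented objects and let $S\in\cS$.
\begin{enumerate}
\item If $X$ is the direct union of subobjects $X_i$, then each $\xi\in\Ext(S,X)$ comes from $\Ext(S,X_i)$ for some $i$.
\item If $\cS$ is closed under extensions and $0\to X\to Y\to S\to 0$ is exact with $X\in\Sum\cS$, then $Y\in\Sum\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent $\xi$ by $0\to X\to Y\to S\to 0$. Since $S=\dlim Y/X_i$, the identity of $S$ factors through $Y/X_i\to S$ for some $i$. Thus $0\to X/X_i\to Y/X_i\to S\to 0$ splits, which means that $\xi$ maps to zero in $\Ext(S,X/X_i)$. Hence $\xi$ comes from $\Ext(S,X_i)$.

(2) By (1) we can write $X=X'\oplus X''$, with $X'$ a finite subsum and $X''$ the sum of the remaining terms, so that the given sequence is the pushout of a sequence $0\to X'\to Y'\to S\to 0$ along $X'\to X$. Then $Y\cong Y'\oplus X''$, and $Y'\in\cS$.
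\end{proof}

\subsection{Universal extensions}

We write $\cS^\perp$ for the class of objects $E$ such that $\Ext(S,E)=0$ for all $S\in\cS$.

\begin{lemma}\label{chain}
Let $\cS$ be a generating set of finitely presented objects. For every $K\in\C$ there is an exact sequence $0\to E\to L\to K\to 0$ in which $E\in\cS^\perp$ and $L$ is the union of a chain
\[
0=L_0\subseteq L_1\subseteq L_2\subseteq\cdots\qquad\text{with}\qquad L_{n+1}/L_n\in\Sum\cS .
\]
\end{lemma}

\begin{proof}
As $\cS$ generates, there is an exact sequence $0\to E_1\to P\to K\to 0$ with $P\in\Sum\cS$. Suppose that $E_n$ has been defined. Let $\xi$ run through the disjoint union of the sets $\Ext(S,E_n)$ for $S\in\cS$, and represent $\xi$ by $0\to E_n\to Y_\xi\to S_\xi\to 0$. The coproduct of these sequences is exact. Pushing it out along the sum map $\bigoplus_\xi E_n\to E_n$ gives an exact sequence
\[
\textstyle 0\longrightarrow E_n\longrightarrow E_{n+1}\longrightarrow\bigoplus_\xi S_\xi\longrightarrow 0 .
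\]
The inclusion $E_n\to E_{n+1}$ extends to every $Y_\xi$, so $\Ext(S,E_n)\to\Ext(S,E_{n+1})$ is zero for all $S\in\cS$. By Lemma~\ref{finite}(1), the union $E=\dlim E_n$ therefore lies in $\cS^\perp$.

Now push out $0\to E_1\to P\to K\to 0$ along $E_1\subseteq E$. This gives an exact sequence $0\to E\to L\to K\to 0$ with $P\subseteq L$ and $L/P\cong E/E_1$. For $n\geq1$ let $L_n\subseteq L$ be the preimage of $E_n/E_1$. These subobjects have union $L$, and they satisfy $L_1=P$ and $L_{n+1}/L_n\cong E_{n+1}/E_n$.
\end{proof}

\section{Abstract module categories}\label{sec:abstract}

The two setups and the definition in this section are those of \cite[Sec.~3]{Bak}.

\begin{set}\label{setup1}
The data are three Grothendieck categories $\C_L$, $\C_R$, $\C_0$, together with:
\begin{itemize}
\item a finitely presented object $1\in\C_0$;
\item a bifunctor $\otimes\colon\C_R\times\C_L\to\C_0$ preserving direct limits in each variable;
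\item extension-closed generating sets $\cS_L\subseteq\C_L$ and $\cS_R\subseteq\C_R$, viewed as full subcategories, and a duality $(-)^*\colon\cS_L\to\cS_R$;
\item isomorphisms of functors, natural in $S\in\cS_L$,
\[
\C_0(1,S^*\otimes-)\cong\C_L(S,-)\qquad\text{and}\qquad\C_0(1,-\otimes S)\cong\C_R(S^*,-).
\]
\end{itemize}
The pair $(\C,\cS)$ stands for either $(\C_L,\cS_L)$ or $(\C_R,\cS_R)$.
\end{set}

In both isomorphisms the left-hand side preserves direct limits. Hence the objects of $\cS_L$ and of $\cS_R$ are finitely presented.

\begin{defn}
The objects of $\cS^\perp$ are called \emph{acyclic}. An object $M\in\C_L$ is \emph{semi-flat} if $-\otimes M$ is exact and $\Ext_{\C_0}(1,E\otimes M)=0$ for every acyclic $E\in\C_R$. Semi-flat objects of $\C_R$ are defined symmetrically.
\end{defn}

The main lemma involves neither the tensor product nor the duality.

\begin{lemma}\label{descent}
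Let $\cS$ be an extension-closed generating set of finitely presented objects in a Grothendieck category $\C$. Let $T\colon\C\to\Ab$ be a functor that preserves direct limits and takes every epimorphism with kernel in $\cS^\perp$ to a surjection. Then for all $K\in\C$ and $x\in T(K)$ there is a morphism $g\colon S\to K$, with $S\in\cS$, such that $x$ is in the image of $T(g)$.
\end{lemma}

\begin{proof}
Take $L\to K$ and the chain $(L_n)$ from Lemma~\ref{chain}, and lift $x$ to $y\in T(L)$. Say that a subobject $Y\subseteq L$ \emph{supports} $y$ if $y$ is in the image of $T(Y)\to T(L)$. If a direct union of subobjects supports $y$, then so does one of its members, because $T$ preserves direct limits. In particular, some $L_n$ supports $y$. So there is a least $n\geq0$ for which $y$ is supported by a subobject $Y$ with
\[
L_n\subseteq Y\qquad\text{and}\qquad Y/L_n\in\cS .
\]

Suppose that $n>0$. Lemma~\ref{finite}(2), applied to
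\[
0\longrightarrow L_n/L_{n-1}\longrightarrow Y/L_{n-1}\longrightarrow Y/L_n\longrightarrow0,
\]
shows that $Y/L_{n-1}$ is a coproduct of objects of $\cS$. The preimages in $Y$ of its finite subsums have direct union $Y$, so one of them, say $Y'$, supports $y$. But $Y'/L_{n-1}\in\cS$, contrary to the choice of $n$. Hence $n=0$. This means that $Y\in\cS$, and we let $g$ be the composite $Y\subseteq L\to K$.
\end{proof}

\begin{remark}
At the corresponding point, \cite{Bak} invokes the Hill Lemma to write a summand of an arbitrary $\cS$-filtered object as a direct limit of objects of $\cS$. The argument above follows just one element through finitely many layers. It may be seen as a basis-free counterpart of the way in which \cite{CH} extracts a perfect subcomplex from a semi-free resolution.
\end{remark}

Further axioms enter only in the converse half of the theorem.

\begin{set}\label{setup2}
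In addition to Setup~\ref{setup1}, the object $1$ is $\FP_2$, so that $\Ext_{\C_0}(1,-)$ preserves direct limits. For each $S\in\cS_L$ the functor $-\otimes S$ is exact, and there is a natural isomorphism
\[
\Ext_{\C_0}(1,-\otimes S)\cong\Ext_{\C_R}(S^*,-).
\]
The same conditions hold with left and right exchanged.
\end{set}

\begin{thm}\label{main}
Under Setup~\ref{setup1}, every semi-flat object of $\C$ lies in $\dlim\cS$. If Setup~\ref{setup2} holds too, then every object of $\dlim\cS$ is semi-flat.
\end{thm}

\begin{proof}
By symmetry we may take $\C=\C_L$. Let $M\in\C_L$ be semi-flat and put
\[
T=\C_0(1,-\otimes M)\colon\C_R\longrightarrow\Ab .
\]
This functor is left exact and preserves direct limits. An exact sequence $0\to E\to L\to K\to0$ with $E$ acyclic yields an exact sequence
\[
T(L)\longrightarrow T(K)\longrightarrow\Ext_{\C_0}(1,E\otimes M)=0,
\]
so Lemma~\ref{descent} applies to $T$ and $\cS_R$. For $S\in\cS_L$ we identify $T(S^*)$ with $\C_L(S,M)$; by naturality, $T(f^*)$ is then precomposition with $f$. We claim:

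\begin{itemize}
\item[$(\dagger)$] If $f\colon S_1\to S_0$ is a morphism in $\cS_L$ and $u\colon S_0\to M$ satisfies $uf=0$, then there are $S\in\cS_L$ and morphisms $v\colon S_0\to S$ and $w\colon S\to M$ with $u=wv$ and $vf=0$.
\end{itemize}

Let $k\colon K\to S_0^*$ be the kernel of $f^*$. Since $T$ is left exact and $T(f^*)(u)=0$, we have $u=T(k)(x)$ for some $x\in T(K)$. By Lemma~\ref{descent} and the duality, $x=T(g)(w)$ for some $S\in\cS_L$, $g\colon S^*\to K$, and $w\in T(S^*)$. Write $kg=v^*$ with $v\colon S_0\to S$. Then $u=T(v^*)(w)=wv$, and $vf=0$ because $(vf)^*=f^*kg=0$. This proves $(\dagger)$.

Let $\J$ be the category of pairs $(S,u)$ with $S\in\cS_L$ and $u\colon S\to M$, whose morphisms are the morphisms over $M$. It is non-empty, any two objects map to their direct sum, and any two parallel morphisms are coequalized by applying $(\dagger)$ to their difference. So $\J$ is filtered, and the colimit $N$ of $(S,u)\mapsto S$ belongs to $\dlim\cS_L$. Let $\theta\colon N\to M$ be the canonical morphism. For $S'\in\cS_L$ it induces the map
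\[
\C_L(S',N)=\dlim_{(S,u)\in\J}\C_L(S',S)\longrightarrow\C_L(S',M),
\]
which sends the class of $f\colon S'\to S$ at $(S,u)$ to $uf$. This map is surjective (take $f$ to be the identity), and it is injective by $(\dagger)$. As $\cS_L$ generates, injectivity gives $\ker\theta=0$ and surjectivity gives $\coker\theta=0$. Hence $M\cong N\in\dlim\cS_L$.

Conversely, assume Setup~\ref{setup2} and let $M=\dlim S_i$ with $S_i\in\cS_L$. Then $-\otimes M$ is a direct limit of exact functors, so it is exact. For every acyclic $E\in\C_R$ we have
\[
\Ext_{\C_0}(1,E\otimes M)\cong\dlim\Ext_{\C_0}(1,E\otimes S_i)=0,
\]
since $\Ext_{\C_0}(1,E\otimes S_i)\cong\Ext_{\C_R}(S_i^*,E)=0$ for each $i$. Thus $M$ is semi-flat.
\end{proof}

The proof also describes $\dlim\cS$ when Setup~\ref{setup2} is not assumed.

\begin{cor}
Under Setup~\ref{setup1}, an object $M\in\C_L$ lies in $\dlim\cS_L$ if and only if the functor $T=\C_0(1,-\otimes M)$ is left exact and takes every epimorphism with acyclic kernel to a surjection.
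\end{cor}

\begin{proof}
Semi-flatness was used above only to establish these two properties of $T$, so they are sufficient. If $M=\dlim S_i$ with $S_i\in\cS_L$, then $T$ is a direct limit of functors isomorphic to $\C_R(S_i^*,-)$. Each of them has both properties, and both pass to direct limits.
\end{proof}

\section{Examples}

The axioms are verified for a range of categories in \cite[Secs.~4 and 5]{Bak}, and the applications given there follow from Theorem~\ref{main} as before. We indicate what the argument amounts to in two of these cases.

\subsection{Modules}
Let $\cS$ consist of the finitely generated free modules over a ring $A$. Every module is acyclic, so the chain in Lemma~\ref{chain} can stop at the free module $L_1$. The descent then has a single step: an element of $L_1\otimes_AM$ involves only finitely many basis elements. Statement $(\dagger)$ is the equational criterion for flatness, and we are back at the classical proof of the Govorov--Lazard theorem.

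\subsection{DG-modules}
Let $\cS$ consist of the finitely generated semi-free modules over a DG algebra $A$. Here the acyclic objects are the DG-modules with zero homology, and the morphism $L\to K$ of Lemma~\ref{chain} plays the part of a semi-free resolution. The group $T(K)$ consists of the $0$-cycles of $K\otimes_AM$. For semi-flat $M$, Lemma~\ref{descent} says that each such cycle is the image of a cycle of $S\otimes_AM$ under some morphism $S\to K$ with $S$ finitely generated and semi-free.

\end{document}
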